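# The optimal exterior existence region for nonlinear wave equations without null condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Wang proved that quasilinear wave equations in $\mathbb R^{1+3}$ with no null condition, and with small $r^\gamma$-weighted energy on $\{r\ge R\}$, $1<\gamma<2$, have solutions in a region $r-t\gtrsim\log t$. We determine the optimal region for every weight. It is $r-t\gtrsim(\log t)^{2/(\gamma+1)}$ for $\gamma>1$, $r-t\gtrsim(\log t)^{3/2}$ for $\gamma=1$, and $r-t\gtrsim t^{(1-\gamma)/2}$ for $-1\le\gamma<1$. Matching counterexamples show that these regions are sharp up to a constant, and that for $\gamma<-1$ there need be no solution in any exterior cone. We prove the corresponding sharp results in two dimensions, and an exterior existence theorem for the compressible Euler equations with vorticity.

## 1. Introduction

### 1.1 Setting

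Let $n\in\{2,3\}$ and $d=(n-1)/2$. On $\mathbb R^{1+n}$ write
$$r=|x|,\qquad u=r-t,\qquad v=r+t,\qquad \partial=(\partial_t,\nabla),\qquad \Phi=(\phi,\partial\phi).$$
We study
$$g^{\alpha\beta}(\Phi)\,\partial_\alpha\partial_\beta\phi=N^{\alpha\beta}(\Phi)\,\partial_\alpha\phi\,\partial_\beta\phi+q(x)\phi,\qquad(\phi,\phi_t)|_{t=0}=(\phi_0,\phi_1)\ \text{ on }\{r\ge R\}.\tag{1.1}$$
Here $g,N,q$ are smooth and $g(0)=m=\operatorname{diag}(-1,1,\dots,1)$. No null condition is assumed.

Let $k=3$. In the semilinear case $g\equiv m$ we also allow $k=2$. A *solution* is of class $C^2$ if $k=3$, and of class $C^1\cap H^2_{\rm loc}$ if $k=2$, in both cases up to the boundary. With $V=q+r^{-2}$, we assume
$$0\le q\le1,\qquad|\nabla^jq|\le C_q\,r^{-j-1}V^{1/2}\quad(r\ge1,\ 1\le j\le k).\tag{1.2}$$
The data are measured by
$$\|(\phi_0,\phi_1)\|_{\gamma,R}^2=\sum_{l\le k}\int_{r\ge R}r^{\gamma+2l}\big(|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2+V|\nabla^l\phi_0|^2\big)\,dx.\tag{1.3}$$

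### 1.2 Known results

In three dimensions, small compactly supported data can blow up (John [8]). For nonlinearities depending only on derivatives, they give almost global solutions (John–Klainerman [9]).

The best exterior result I know for the general equation (1.1) is due to Wang [15, Theorems 1.1, 2.1, 2.5]. She takes $n=3$, $1<\gamma<2$, $R$ sufficiently large, and $|r^j\nabla^jq|\lesssim r^{-2-\eta}$ with $\eta>0$. If a weighted energy that dominates (1.3) is at most a small number $\delta_1$, she obtains a solution in
$$u\ge R+2M\log\frac{r+M}{R+M},\qquad M=C\delta_1^{1/2}.\tag{1.4}$$
She also suggests that this should extend to fluids with vorticity. For slowly decaying data, the boost theorems of Christodoulou and O'Murchadha [3, 4] give regions $t\le\mu(r-R_\mu)$ with $\mu<1$.

Other results use additional structure. Shen [13, 14] treats the Einstein vacuum equations down to the decay rate corresponding to $\gamma=-1$. For the Euler equations, Wang [16] treats irrotational flows satisfying an expansion condition, and Abbrescia–Speck–Yu [1] treat spherically symmetric flows with a signed $1/r$ tail.

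### 1.3 New results

For $y\ge1$ define
$$\lambda_\gamma(y)=\begin{cases}1,&\gamma>1,\\(1+\log y)^{1/2},&\gamma=1,\\y^{(1-\gamma)/2},&\gamma<1,\end{cases}\qquad\Psi_\gamma(y)=\int_1^yz^{-d}\lambda_\gamma(z)\,dz,\qquad\Psi_*(y)=\int_1^yz^{-d}\,dz.$$
Our regions are
$$D(M;p,\Psi)=\big\{(t,x):\ t\ge0,\ u>0,\ u\ge R+M\,u^{1-p}\,\Psi(v/u)\big\}.$$
Below, $\Omega^\alpha$ denotes a word of length $|\alpha|$ in the rotations $\Omega_{ij}=x_i\partial_j-x_j\partial_i$.

**Theorem 1 (existence).** *Let $\gamma\ge2-n$, $p=(\gamma+n-2)/2$ and $\Psi=\Psi_\gamma$. If $\gamma>0$ and $g$ depends only on $\partial\phi$, one may instead take $\Psi=\Psi_*$. There are constants $K,C$, depending only on $n,\gamma,g,N,C_q$, such that the following holds. If $R\ge1$, $0<\varepsilon\le R^p/K$ and*
$$\|(\phi_0,\phi_1)\|_{\gamma,R}\le\varepsilon,$$
*then (1.1) has a unique solution in $D=D(K\varepsilon;p,\Psi)$, and the lateral boundary of $D$ is spacelike for $g$.*

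*Put $a=\gamma$ if $\gamma>0$, and $a=\frac12$ otherwise. On every time slice $\Sigma_t$ of $D$,*
$$\sum_{|\alpha|+|\beta|\le k}\int_{\Sigma_t}u^{a+2|\beta|}v^{\gamma-a}\big(|\partial\nabla^\beta\Omega^\alpha\phi|^2+V|\nabla^\beta\Omega^\alpha\phi|^2\big)\,dx\le C\varepsilon^2,\tag{1.5}$$
$$|\phi|+u|\partial\phi|\le C\varepsilon\,v^{-d}u^{(1-\gamma)/2}\lambda_\gamma(v/u).\tag{1.6}$$
*If $k=3$, $\gamma>1$ and $q=0$, then also*
$$|(\partial_t+\partial_r)\phi|+r^{-1}|\Omega\phi|\le C\varepsilon\,v^{-d-1}u^{(1-\gamma)/2}.\tag{1.7}$$

As $t\to\infty$, the value of $r-t$ on the boundary of $D(K\varepsilon;p,\Psi_\gamma)$ has the following order.

| Weight | $n=3$ | $n=2$ |
|---|---|---|
| $\gamma>1$ | $(\varepsilon\log t)^{2/(\gamma+1)}$ | $(\varepsilon^2t)^{1/(\gamma+1)}$ |
| $\gamma=1$ | $\varepsilon(\log t)^{3/2}$ | $\varepsilon(t\log t)^{1/2}$ |
| $2-n\le\gamma<1$ | $\varepsilon t^{(1-\gamma)/2}$ | $\varepsilon t^{1-\gamma/2}$ |

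Thus, under Wang's hypotheses and at the same regularity, her logarithmic loss becomes sublogarithmic. Her region is contained in ours when $2K\varepsilon R^{1-p}\le M\le R$, hence for large $R$. Indeed, (1.4) and $v/u\le(r/u)^2$ give $u\ge R+\frac M2\log(v/u)$. Theorem 1 also applies to every $R\ge1$ if the data are small, and to all data of finite norm if $R$ is large.

For optimality we use two instances of (1.1), with $k=3$ and $q=0$:
$$\phi_{tt}-c(\phi)^2\Delta\phi=\phi_t^2+c(\phi)^2|\nabla\phi|^2,\qquad c(\phi)=1+\tfrac18\tanh\phi,\tag{1.8}$$
$$\phi_{tt}-\Delta\phi=\phi_t^2.\tag{1.9}$$
A *development* for (1.8) is a solution on a set $\{0\le t\le T,\ r\ge\rho(t)\}$, where $\rho\in C^1$, $\rho(0)\ge R$, and $\dot\rho\ge c(\phi)$ on the lateral boundary. The last condition says that no signal enters through that boundary. The solution of Theorem 1, restricted to $t\le T$, is a development.

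**Theorem 2 (optimality).** *Let $p=(\gamma+n-2)/2$. There is $\kappa=\kappa(n,\gamma)>0$ such that the following hold for all $R\ge1$ and $0<\varepsilon\le R^p$.*

*(a) Let $\gamma\ge2-n$. For each point with $t\ge0$ outside $D(\kappa\varepsilon;p,\Psi_\gamma)$, there are smooth data of norm at most $\varepsilon$ for which no development for (1.8) contains that point.*

*(b) Let $\gamma>0$. For each point with $t\ge0$ and $u\ge2R$ outside $D(\kappa\varepsilon;p,\Psi_*)$, there are smooth data of norm at most $\varepsilon$ for which (1.9) has no $C^2$ solution on*
$$\mathcal T(t,r)=\{(t',x'):0\le t'\le t,\ \big||x'|-r\big|\le t-t'\}.$$

*(c) Let $\gamma<2-n$. There are smooth data of arbitrarily small norm for which (1.9) has no $C^2$ solution on any cone $\{0\le t\le\mu(r-R')\}$ with $0<\mu\le1$ and $R'\ge R$.*

So the range of $\gamma$ in Theorem 1 is optimal. For the class (1.1), the region is optimal up to the value of $K$, uniformly in $\varepsilon$, $R$ and $t$.

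Finally, consider a system
$$B^0(U)\partial_tU+B^i(U)\partial_iU=0\tag{1.10}$$
with smooth symmetric matrices. Assume that:

- $B^0(0)=I$, and $\|\omega_iB^i(0)\|\le1$ for $|\omega|=1$;
- there are constant matrices $S_{ij}$ such that $\Omega_{ij}+S_{ij}$ commutes with $B^l(0)\partial_l$.

**Theorem 3 (first-order systems).** *Let $\gamma\ge0$ and $p=(\gamma+n)/2$. There are $K,C$ such that, if $R\ge1$, $0<\varepsilon\le R^p/K$ and*
$$\sum_{l\le3}\int_{r\ge R}r^{\gamma+2l}|\nabla^lU(0,x)|^2\,dx\le\varepsilon^2,$$
*then (1.10) has a unique $C^1$ solution in $D(K\varepsilon;p,\Psi_*)$. It satisfies $|U|+u|\partial U|\le C\varepsilon v^{-d}u^{-(\gamma+1)/2}$.*

This includes the compressible Euler equations for pressure $\pi$, velocity $\mathbf v$ and entropy $s$:
$$(\varrho c^2)^{-1}D_t\pi+\operatorname{div}\mathbf v=0,\qquad\varrho D_t\mathbf v+\nabla\pi=0,\qquad D_ts=0,\qquad D_t=\partial_t+\mathbf v\cdot\nabla.$$
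Take $U=(\pi-\bar\pi,\mathbf v,s-\bar s)$, choose units with $\bar\varrho=\bar c=1$, and let $\Omega_{ij}+S_{ij}$ be the Lie derivative. In three dimensions the region is $r-t\gtrsim(\varepsilon\log t)^{2/(\gamma+3)}$. Vorticity and variable entropy are allowed, which gives the extension suggested in [15].

I do not claim that Theorem 3 is optimal. I also do not revisit the separate Einstein–scalar field theorem of [15], or extend the $r$-weighted flux estimates of [15] beyond her region.

### 1.4 Method and credits

The part of the wave at distance $u$ from the light cone has size $\varepsilon u^{-p}$ after rescaling. It therefore has its own slow time $\tau=K\varepsilon u^{-p}\Psi(v/u)$, in the sense of John and Hörmander [5]. We put $e^{-\tau}$ in the energy and work where $\tau\le1$. Differentiating this factor absorbs all nonlinear errors.

The use of a slightly spacelike boundary comes from [15]. Weights growing in $r-t$ come from Lindblad–Rodnianski [12], and bounded exponential weights from Alinhac [2]. Commuting only with translations and rotations is as in [11, 15]. The proof of Theorem 2(b,c) uses John's spherical means [8] and the classical Riccati argument along characteristics (compare [7]).

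## 2. The region and the weight

Let $p\ge0$, $\Psi\in\{\Psi_\gamma,\Psi_*\}$, $K\ge1$, $K\varepsilon\le R^p$ and $y=v/u$. **Constants denoted by $C$ or implied by $\lesssim$ never depend on $K,\varepsilon,R,t$.** We regard radial functions as functions of $(u,v)$, so that $\partial_t=\partial_v-\partial_u$ and $\partial_r=\partial_v+\partial_u$.

In every case $\Psi'(1)=1$, $\Psi'$ is nonincreasing, and $y\Psi'(y)$ is nondecreasing. Concavity gives $(y-1)\Psi'\le\Psi$, hence $y\Psi'\le1+\Psi$. Set
$$\tau=K\varepsilon u^{-p}\Psi(y),\qquad h=\varepsilon u^{-p}\Psi'(y),\qquad\sigma=\frac Ru+\tau.$$
Then $D=D(K\varepsilon;p,\Psi)=\{\sigma\le1\}$, and
$$\tau_v=Kh/u,\qquad-u\tau_u=p\tau+v\tau_v.$$
On $D$ we have $u\ge R$, so $v\tau_v=K\varepsilon u^{-p}y\Psi'\le1+\tau$. Therefore, on $D$,
$$0\le\tau\le1,\qquad\tau_v=\frac{Kh}u\le\frac2v,\qquad\tau_v\le-\tau_u\le\frac{p+2}u.\tag{2.1}$$

For fixed $t\ge0$ we have $\sigma_r\le-R/u^2<0$, and $\sigma$ decreases from $\infty$ to $0$ on $t<r<\infty$. Hence $D=\{r\ge\rho(t)\}$ for a smooth function $\rho$ with $\rho(0)=R$. By (2.1),
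$$\dot\rho=\frac{|\sigma_u|+\sigma_v}{|\sigma_u|-\sigma_v}\ge1+\frac{2\sigma_v}{|\sigma_u|}\ge1+\frac{2Kh}{p+3}.\tag{2.2}$$

Given $a\ge\max(\gamma,0)$ and $A\ge0$, define
$$W=u^av^{\gamma-a},\qquad w=We^{Au/v-\tau},\qquad\nu=\frac{Au}{v^2}+\frac{Kh}u.$$
On $D$ we have $e^{-1}W\le w\le e^AW$. For $\tilde w=u^{2b}w$ with $0\le b\le3$,
$$\frac{\tilde w_u}{\tilde w}=\frac{a+2b}u+\frac Av-\tau_u\ge\frac au+\nu,\qquad-\frac{\tilde w_v}{\tilde w}=\frac{a-\gamma}v+\frac{Au}{v^2}+\tau_v\ge\nu.$$
Consequently
$$-\tilde w_t-|\tilde w_r|\ge2\nu\tilde w,\qquad-\tilde w_t\ge\Big(2\nu+\frac au\Big)\tilde w,\qquad|\tilde w_r|\le\frac{C\tilde w}u,\tag{2.3}$$
where $C$ may depend on $A$.

## 3. Energy inequalities

Dividing (1.1) by $g^{00}$ gives
$$\phi_{tt}-\Delta\phi-H\cdot\nabla\partial\phi+q\phi=F,\qquad F=\tilde N^{\alpha\beta}(\Phi)\partial_\alpha\phi\,\partial_\beta\phi+S(\Phi)\,q\phi.\tag{3.1}$$
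Here $H\cdot\nabla\partial=2H^{0i}(\Phi)\partial_i\partial_t+H^{ij}(\Phi)\partial_i\partial_j$, with $H^{ij}$ symmetric, $H(0)=0$ and $S(0)=0$.

We cut off $H,\tilde N,S$ outside a small neighbourhood of $0$, so that $|H|$ is everywhere small. If $g$ depends only on $\partial\phi$, we cut off $H$ in that variable only. Our solution will satisfy $|\Phi|\le C/K$, so for large $K$ it solves the original equation.

For a given $\phi$, put $P=\partial_t^2-\Delta-H\cdot\nabla\partial+V$ and $G^{ij}=\delta^{ij}+H^{ij}$, and define
$$e[f]=\tfrac12\big(f_t^2+G^{ij}f_if_j+Vf^2\big),\qquad J^i[f]=G^{ij}f_jf_t+H^{0i}f_t^2,\qquad J^r=\frac{x_i}rJ^i.$$
Direct computation gives
$$\partial_te-\partial_iJ^i=f_t\,Pf+O(|\partial H||\partial f|^2),\tag{3.2}$$
$$e\approx|\partial f|^2+Vf^2,\qquad|J|\le2e,\qquad|J|\le(1+C|H|)\big(e-\tfrac12Vf^2\big).\tag{3.3}$$

**Lemma 4.** *Suppose $|H|+u|\partial H|\le C_1h$ on $D\cap\{t\le T\}$, and $K$ is large in terms of $C_1$. Then, for smooth $f$ of bounded support,*
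$$\frac d{dt}\int_{\Sigma_t}\tilde we+\int_{\Sigma_t}\tilde w\Big(2\nu e+\frac a{2u}Vf^2\Big)\le\int_{\Sigma_t}\tilde w\Big(|f_t||Pf|+C\frac hue\Big).$$

*Proof.* Multiply (3.2) by $\tilde w$ and integrate over $\Sigma_t$. The boundary contribution to the right side is
$$-\int_{r=\rho(t)}\tilde w(\dot\rho e+J^r).$$
By (2.2), $\dot\rho>1+C|H|$ for large $K$. So this term is nonpositive, and the boundary is spacelike.

The derivatives of the weight contribute $\tilde w_te-\tilde w_rJ^r$. By (3.3) and (2.3), this is at most
$$(\tilde w_t+|\tilde w_r|)\big(e-\tfrac12Vf^2\big)+\tfrac12\tilde w_tVf^2+C|H||\tilde w_r|e\le\tilde w\Big(-2\nu e-\frac a{2u}Vf^2+C\frac hue\Big).$$
The error in (3.2) is at most $C(h/u)e$. ∎

**Lemma 5 (uniqueness).** *Let $\phi,\tilde\phi$ be solutions with the same data on $\{0\le t\le T,\ r\ge\rho(t)\}$, for any $C^1$ function $\rho\geq1$. Suppose that $e$ and $J$, formed with the coefficients of $\phi$, satisfy (3.3), and that $\dot\rho e+J^r\ge0$ on the lateral boundary. Then $\phi=\tilde\phi$.*

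*Proof.* On bounded sets, $f=\phi-\tilde\phi$ satisfies $|Pf|\le C'(|f|+|\partial f|)$, with $C'$ depending on the two solutions. Integrate (3.2) over $\rho(t)\le r\le\Lambda-2t$. Both boundary terms have the favourable sign, so Gronwall's inequality gives $f=0$ there. Let $\Lambda\to\infty$. ∎

## 4. Proof of Theorem 1

Let $\Gamma=\nabla^\beta\Omega^\alpha$, $|\Gamma|=|\alpha|+|\beta|$ and $b=b(\Gamma)=|\beta|$. With $a$ as in the theorem, set
$$\mathbf e=\sum_{|\Gamma|\le k}u^{2b}e[\Gamma\phi],\qquad\mathbf m=V\sum_{|\Gamma|\le k}u^{2b}|\Gamma\phi|^2,\qquad E(t)=\int_{\Sigma_t}w\,\mathbf e.$$
Commuting (3.1) with $\Gamma$ gives $P\Gamma\phi=\mathcal L_\Gamma+\mathcal Q_\Gamma$, where
$$\mathcal L_\Gamma=r^{-2}\Gamma\phi-[\Gamma,q]\phi,\qquad\mathcal Q_\Gamma=[\Gamma,H\cdot\nabla\partial]\phi+\Gamma F.$$

### Step 1. The linear terms and the choice of $A$

By (1.2) and $u\le r$, we have $u^b|\mathcal L_\Gamma|\lesssim r^{-1}\mathbf m^{1/2}$, with a constant independent of $A$. Since $v\le2r$, Young's inequality lets us fix $A=A(n,a,C_q)$ so that
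$$\sum_\Gamma u^{2b}|\partial_t\Gamma\phi||\mathcal L_\Gamma|\le\frac a{2u}\mathbf m+\frac{2Au}{v^2}\mathbf e.\tag{4.1}$$

At $t=0$ we have $u=v=r$ and $w=e^Ar^\gamma$. Hence $E(0)\le C_0\varepsilon^2$, with $C_0$ independent of $K$.

In Steps 2–4, $\phi$ is a smooth solution of (3.1) of bounded support on $D\cap\{t\le T\}$, and we assume
$$E(t)\le2C_0\varepsilon^2\qquad(0\le t\le T).\tag{4.2}$$

### Step 2. Estimates on shells

Fix $t$. Decompose $\Sigma_t$ into the shells
$$\mathcal A=\{\ell\le u\le2\ell\},\qquad\ell=2^j(\rho(t)-t),\quad j\ge0.$$
On each shell, each of $u,r,v,w,h,V$ is comparable to a constant. For $V$ this follows from $|\nabla V|\lesssim V/r$, a consequence of (1.2). In the estimates below these functions may be evaluated anywhere in $\mathcal A$. Also $|\mathcal A|\approx uv^{2d}$.

Define
$$\|f\|_j^2=\frac1{|\mathcal A|}\sum_{|\Gamma|\le j}\int_{\mathcal A}\ell^{2b}|\Gamma f|^2.$$
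In the coordinates $z=u/\ell\in[1,2]$ and $\omega=x/r$,
$$\partial_z=\omega_i\,\ell\partial_i,\qquad\ell\partial_i=\omega_i\partial_z+\frac1{z+t/\ell}\,\omega_j\Omega_{ji}.$$
The coefficients and all their derivatives are bounded uniformly in $t/\ell\ge0$. So $\|\cdot\|_j$ is uniformly equivalent to the norm of $H^j([1,2]\times S^{n-1})$. We may therefore use the following standard facts with uniform constants:

- $H^2\subset L^\infty$ and $H^1\subset L^4$;
- $H^k$ is an algebra;
- $\|\Theta(f)\|_k\lesssim\|f\|_k$ if $\Theta$ is smooth, $\Theta(0)=0$ and $\|f\|_k\lesssim1$.

Let $X^2=|\mathcal A|^{-1}\int_{\mathcal A}\mathbf e$. The commutator of a rotation with a translation is a translation or zero, so
$$\|\partial\phi\|_k+V^{1/2}\|\phi\|_k+u\|\nabla\partial\phi\|_{k-1}\lesssim X.\tag{4.3}$$
By (4.2) and $p=d+(\gamma-1)/2$,
$$uX\lesssim\varepsilon u\,(W|\mathcal A|)^{-1/2}\approx\varepsilon u^{-p}y^{-d}y^{(a-\gamma)/2}\le h.\tag{4.4}$$
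For the last inequality, note that $a=\gamma$ if $\gamma>0$, while $y^{(a-\gamma)/2}\le\lambda_\gamma(y)$ if $\gamma\le0$.

Next we claim that
$$\|\phi\|_k\lesssim h_\gamma:=\varepsilon u^{-p}\Psi_\gamma'(y)=\varepsilon v^{-d}u^{(1-\gamma)/2}\lambda_\gamma(y).\tag{4.5}$$
The terms with $b\ge1$ are $O(uX)$, and $h\le h_\gamma$. For the remaining terms put
$$n_\alpha(r)=\|\Omega^\alpha\phi(t,r\,\cdot)\|_{L^2(S^{n-1})},\qquad|\alpha|\le k.$$
Fix $r\ge\rho(t)$. On $[2r,3r]$ we have $W\approx r^\gamma$ and $V\gtrsim r^{-2}$. By (4.2), some $r_1\in[2r,3r]$ satisfies
$$n_\alpha(r_1)\lesssim\varepsilon r^{-p}\lesssim h_\gamma(t,r).$$
By Cauchy–Schwarz and (4.2),
$$|n_\alpha(r)-n_\alpha(r_1)|\lesssim\varepsilon v^{-d+(a-\gamma)/2}\Big(\int_u^{3v}s^{-a}\,ds\Big)^{1/2}\lesssim h_\gamma(t,r).$$
The last step uses that the integral is $O(u^{1-a})$, $O(1+\log y)$ or $O(v^{1-a})$, according as $\gamma>1$, $\gamma=1$ or $\gamma<1$. This proves (4.5).

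Since $u\ge1$, it follows that
$$\|\Phi\|_k\lesssim h_\gamma\le\varepsilon R^{-p}\le1/K.\tag{4.6}$$

### Step 3. The nonlinear terms

By (1.2), $\|q\|_k\lesssim V\le2$. The product and composition estimates, with (4.3) and (4.4), give
$$\|F\|_k\lesssim\|\partial\phi\|_k^2+V\big(\|\phi\|_k+\|\partial\phi\|_k\big)\|\phi\|_k\lesssim X^2\lesssim\frac huX.\tag{4.7}$$

If $k=2$ then $H=0$, so for the terms involving $H$ we may assume $k=3$. We have $\|H\|_3\lesssim h$. This follows from (4.6) when $\Psi=\Psi_\gamma$, and from (4.3)–(4.4) when $H$ depends only on $\partial\phi$.

Equation (3.1) and $q\le V^{1/2}$ give
$$|\phi_{tt}|\lesssim|\nabla\partial\phi|+q|\phi|+|F|\lesssim X.$$
Hence $|\partial\Phi|\lesssim X$, and
$$|H|+u|\partial H|\lesssim h.\tag{4.8}$$

The commutator $[\Gamma,H\cdot\nabla\partial]\phi$ is a linear combination of components of $\Gamma_1H\,\Gamma_2\nabla\partial\phi$, with
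$$|\Gamma_1|+|\Gamma_2|\le3,\qquad|\Gamma_2|\le2,\qquad b(\Gamma_1)+b(\Gamma_2)=b.$$
For $|\Gamma_2|=2,1,0$, estimate the two factors in $L^\infty\times L^2$, $L^4\times L^4$ and $L^2\times L^\infty$ respectively. This gives
$$\ell^b\big\|[\Gamma,H\cdot\nabla\partial]\phi\big\|_0\lesssim\|H\|_3\|\nabla\partial\phi\|_2\lesssim\frac huX.\tag{4.9}$$
By (4.7), (4.9) and Cauchy–Schwarz,
$$\sum_\Gamma\int_{\mathcal A}wu^{2b}|\partial_t\Gamma\phi||\mathcal Q_\Gamma|\lesssim\int_{\mathcal A}\frac hu\,w\,\mathbf e.\tag{4.10}$$

### Step 4. The energy is nonincreasing

By (4.8), Lemma 4 applies for large $K$. Apply it with $f=\Gamma\phi$ and $\tilde w=u^{2b}w$, and sum over $\Gamma$. The linear terms are absorbed using (4.1). Summing (4.10) over the shells, we obtain
$$E'(t)+2K\int_{\Sigma_t}\frac hu\,w\,\mathbf e\le C\int_{\Sigma_t}\frac hu\,w\,\mathbf e.$$
Since $C$ is independent of $K$, we can fix $K\ge C$. Then (4.2) improves to $E(t)\le C_0\varepsilon^2$.

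### Step 5. Construction for smooth data

We use the classical local existence theorem [5, §6.4; 6; 10] in the following form. For data in $C_c^\infty(\mathbb R^n)$, the cut-off equation (3.1) has a smooth solution, compactly supported in $x$, for a time bounded below in terms of the $H^{k+1}\times H^k$ norm of the data. This applies because $k=3>n/2+1$ in general, and $k=2>n/2$ in the semilinear case.

Suppose the data are restrictions of $C_c^\infty(\mathbb R^n)$ functions. Let $T^*$ be the supremum of those $T$ for which there is a smooth solution of bounded support on $D\cap\{t\le T\}$ satisfying (4.2). Local existence gives $T^*>0$. These solutions agree by Lemma 5, and $E\le C_0\varepsilon^2$ on $[0,T^*)$ by Step 4.

Suppose $T^*<\infty$. Comparing with the zero solution in Lemma 5 shows that the support stays bounded. The $H^{k+1}\times H^k(\Sigma_t)$ norms of $(\phi,\phi_t)$ are therefore bounded for $t<T^*$.

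For $t_1$ near $T^*$, extend $(\phi,\phi_t)(t_1)$ to $C_c^\infty(\mathbb R^n)$ data with uniformly bounded $H^{k+1}\times H^k$ norm. The local solution with these data exists beyond $T^*$. By Lemma 5 it agrees with $\phi$ on $D\cap\{t_1\le t<T^*\}$. By continuity, (4.2) persists slightly beyond $T^*$, a contradiction. Thus $T^*=\infty$.

Estimate (1.5) is the bound on $E$, and (1.6) follows from (4.3)–(4.5).

For (1.7), the bound on $\Omega\phi$ follows from (4.5). Put $\psi=r^d\phi$. When $q=0$,
$$(\partial_t^2-\partial_r^2)\psi=r^d(H\cdot\nabla\partial\phi+F)+r^{d-2}\big(\Delta_{S^{n-1}}\phi+d(1-d)\phi\big).$$
We have $h/u\le2/v$ by (2.1), and $|\Omega^2\phi|+|\phi|\lesssim rX$ by (4.3). So the right side is
$$O(v^{d-1}X)=O\big(\varepsilon v^{-1}u^{-(\gamma+1)/2}\big).$$
Integrate along $v=\text{const}$ from $t=0$, where $|(\partial_t+\partial_r)\psi|\lesssim\varepsilon v^{-(\gamma+1)/2}$. The segment lies in $D$ because $\sigma_u<0$. For $\gamma>1$ we get $|(\partial_t+\partial_r)\psi|\lesssim\varepsilon v^{-1}u^{(1-\gamma)/2}$. Together with (1.6), this proves (1.7).

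### Step 6. General data

Cutting off at large radius and smoothing shows that the data of Step 5 are dense in the $\varepsilon$-ball of the norm (1.3). The cut-off errors are controlled because $V\ge r^{-2}$.

The approximating solutions all live on the same $D$. Straighten its boundary by $x\mapsto x/\rho(t)$. By (1.5) and the equation, the functions $\Phi$ are bounded in $L^\infty_tH^k\cap\operatorname{Lip}_tH^{k-1}$ on bounded sets. A subsequence therefore converges locally in $C_tH^s$ for every $s<k$, and hence in $C_tC_x^{k-2}$.

If $k=3$, the equation shows that $\phi_{tt}$ also converges locally uniformly. If $k=2$, it converges weakly in $L^2_{\rm loc}$. The limit is a solution and satisfies the stated estimates. By (4.6) it solves (1.1), and by Lemma 5 it is unique. ∎

## 5. Proof of Theorem 2

### 5.1 A lower bound for the bending of light cones

Let $\chi>0$ be smooth on $[R,\infty)$, with $|r^j\chi^{(j)}|\le C_2\chi$ for $1\le j\le4$. Constants in this subsection may depend on $C_2$. Take
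$$\phi_0=\eta\,r^{1-d}\chi(r),\qquad\phi_1=r^{-d}\chi(r),\qquad\eta=\frac1{4(1+C_2)}.\tag{5.1}$$
Then $\|(\phi_0,\phi_1)\|_{\gamma,R}^2\lesssim\int_R^\infty r^\gamma\chi^2\,dr$.

**Lemma 6.** *Every point of a development for (1.8) with data (5.1) satisfies $u\ge R$ and*
$$u-R\gtrsim\int_u^r\min\Big\{1,\ \xi^{-d}\int_u^{2\xi}\chi\Big\}\,d\xi.\tag{5.2}$$

*Proof.* For (1.8) we have $|J|\le ce$, so Lemma 5 applies to every development. Comparing $\phi$ with its rotations shows that it is radial. Put
$$\psi=r^d\phi,\qquad L_\pm=\partial_t\pm c\,\partial_r,\qquad\psi_\pm=L_\pm\psi,\qquad Q=\phi_t^2+c^2\phi_r^2.$$
Since $\dot\rho\ge c$ on the boundary, the backward integral curves of $L_\pm$ stay in the development and reach $t=0$. The equation becomes
$$L_\mp\psi_\pm=r^dQ+d(1-d)c^2r^{-2}\psi\pm(L_\mp c)\psi_r.\tag{5.3}$$
At $t=0$ we have $\psi=\eta r\chi>0$ and $\psi_\pm\ge\chi/2$.

Suppose $\psi\ge0$ and $\psi_-\ge0$ at some point. There $c\ge1$, and the identity $\psi_-=r^d(L_-\phi-cd\phi/r)$ gives
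$$0\le d\phi/r\le L_-\phi\le\sqrt{2Q}.$$
Hence $|\psi_r|\le(1+\sqrt2)r^d\sqrt Q$. Also $|L_\pm c|\le\frac18\sqrt{2Q}$. Since $0<d\le1$, (5.3) yields
$$L_+\psi_-\ge0,\qquad L_-\psi_+\ge0.\tag{5.4}$$

We claim that $\psi_->0$ everywhere. Work in the compact subset $\{r+2t\le\Lambda\}$ of the development, which contains the backward characteristics of its points. Up to a first zero of $\psi_-$, we have $\psi>0$ because $L_-\psi=\psi_-\ge0$. So (5.4) holds up to that time, and $\psi_-$ is nondecreasing along $L_+$. It therefore cannot vanish. As $\Lambda$ is arbitrary, $\psi>0$ and (5.4) hold everywhere.

Let $\xi(t')$ be the $L_+$ characteristic through the given point, and put $s=\xi(0)\ge R$. Since $1\le c\le\frac98$,
$$u-s=\int_0^t(c-1)\,dt'\ge0,\qquad t'\le\xi(t').$$
The $L_-$ characteristic through $(t',\xi)$ starts in $[\xi,3\xi]$, where $\chi\approx\chi(\xi)$. By (5.4), $L_+\psi=\psi_+\gtrsim\chi(\xi)$. Therefore
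$$\psi(t',\xi)\gtrsim s\chi(s)+\int_s^\xi\chi\gtrsim\int_s^{2\xi}\chi.$$
Finally use $c-1\gtrsim\min(1,\phi)$, $dt'\approx d\xi$ and $s\le u$ in the formula for $u-s$. ∎

### 5.2 Proof of (a)

Points with $u<R$ are excluded by Lemma 6, for any data of the form (5.1). Now fix a point with $u\ge R$, and set $Y=r/u$. Choose
$$\chi(s)=\delta\varepsilon\,u^{-(\gamma+1)/2}\,\theta(s/u),\tag{5.5}$$
where
$$\theta(z)=\begin{cases}(1+z)^{-\gamma-1},&\gamma>1,\\ \lambda_1(Y)^{-1}(1+z)^{-1}(1+z/Y)^{-1},&\gamma=1,\\ Y^{-(\gamma+1)/2}\,(z/Y)(1+z/Y)^{-3},&\gamma<1.\end{cases}$$
In each case $|z^j\theta^{(j)}|\lesssim\theta$ and $\int_0^\infty z^\gamma\theta^2\,dz\lesssim1$, uniformly in $Y$. So the data (5.1) have norm at most $\varepsilon$ for a small $\delta=\delta(n,\gamma)>0$.

Put $I(z)=\int_1^{2z}\theta$. For $\xi=uz$,
$$\xi^{-d}\int_u^{2\xi}\chi=\delta\varepsilon u^{-p}z^{-d}I(z).$$
This is $O(1)$, because $\varepsilon\le R^p$ and, by Cauchy–Schwarz, $I\lesssim\lambda_\gamma$. If the point lies in a development, (5.2) therefore gives
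$$u-R\gtrsim\varepsilon u^{1-p}\int_1^Yz^{-d}I(z)\,dz.$$
The integral is $\gtrsim\Psi_\gamma(Y)$ in each of the three cases:

- If $\gamma>1$, then $I\gtrsim1$.
- If $\gamma=1$, then $I(z)\gtrsim\lambda_1(Y)^{-1}\log(2z)\gtrsim\lambda_1(Y)$ on $[\sqrt Y,Y]$. Since $d\le1$, this interval carries at least half of $\int_1^Yz^{-d}dz$.
- If $\gamma<1$, then $I(z)\gtrsim Y^{(1-\gamma)/2}$ on $[(Y+1)/2,Y]$. The integral is thus $\gtrsim(Y-1)Y^{-p}\ge Y^{1-p}-1=(1-p)\Psi_\gamma(Y)$, where $0\le p<1$.

By concavity, $\Psi_\gamma(v/u)=\Psi_\gamma(2Y-1)\le2\Psi_\gamma(Y)$. Hence the point lies in $D(\kappa\varepsilon;p,\Psi_\gamma)$ for some $\kappa=\kappa(n,\gamma)>0$. This proves (a). ∎

### 5.3 Proof of (b) and (c)

Take $\phi_0=0$ and $\phi_1=r^{-d}\chi$, with $\chi$ as in §5.1. Suppose (1.9) has a $C^2$ solution on $\mathcal T(t,r)$, where $u=r-t\ge R$. Let $\psi$ be $r^d$ times its spherical mean, and let $\psi_\pm=\psi_t\pm\psi_r$. By Jensen's inequality,
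$$(\partial_t\mp\partial_r)\psi_\pm\ge\frac{(\psi_++\psi_-)^2}{4r^d}+d(1-d)r^{-2}\psi.$$
Initially $\psi=0$ and $\psi_\pm=\chi>0$. While both $\psi_\pm$ are positive, $\psi\ge0$ and both increase along their characteristics. They therefore remain positive, and
$$(\partial_t+\partial_r)\psi_-\ge\frac{\psi_-^2}{4r^d}.$$
Integrating from $(0,u)$ to $(t,r)$ gives
$$\chi(u)\,u^{1-d}\,\Psi_*(r/u)<4.\tag{5.6}$$

For (b), use (5.5) with $\theta=(1+z)^{-\gamma-1}$. For small $\delta$ the data have norm at most $\varepsilon$. By (5.6) and concavity, $\varepsilon u^{-p}\Psi_*(v/u)\le C_3$. If $u\ge2R$ and $\kappa\le1/(2C_3)$, the point lies in $D(\kappa\varepsilon;p,\Psi_*)$. This proves (b).

For (c), we have $p<0$. Take $\chi(s)=\delta s^{-(\gamma+1)/2+p/2}$. Then
$$\int_R^\infty s^\gamma\chi^2\,ds=\delta^2\int_R^\infty s^{p-1}\,ds,$$
so the norm is $O(\delta)$. For $t=\mu r/2$ and large $r$, the set $\mathcal T(t,r)$ lies in the given cone, and $r/u$ is a fixed number greater than $1$. But $\chi(u)u^{1-d}=\delta u^{-p/2}\to\infty$, contradicting (5.6). ∎

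## 6. Proof of Theorem 3

Use §2 with $p=(\gamma+n)/2$, $\Psi=\Psi_*$, $a=\gamma$ and $A=0$. Then $W=u^\gamma$ and $h=\varepsilon v^{-d}u^{-(\gamma+1)/2}$. Modify the matrices outside a small neighbourhood of $U=0$ so that they stay close to their values at $0$. Write the system as
$$\partial_tU+\big(B^i(0)+H^i(U)\big)\partial_iU=0,\qquad H^i(0)=0.$$
Let $\tilde\Gamma$ be $\Gamma$ with each $\Omega_{ij}$ replaced by $\Omega_{ij}+S_{ij}$. Then $f=\tilde\Gamma U$ solves
$$\partial_tf+\big(B^i(0)+H^i(U)\big)\partial_if=\mathcal Q_\Gamma:=-[\tilde\Gamma,H^i\partial_i]U.$$
Put $e[f]=\frac12f\cdot B^0f$ and $J^i[f]=-\frac12f\cdot B^if$. Symmetry gives
$$\partial_te-\partial_iJ^i=f\cdot B^0\mathcal Q_\Gamma+O(|\partial U||f|^2),\qquad|J^r|\le(1+C|U|)e.\tag{6.1}$$

Define $\mathbf e=\sum_{|\Gamma|\le3}u^{2b}e[\tilde\Gamma U]$, and define $E$ and $X$ from $\mathbf e$ as in §4. Then $E(0)\le C_0\varepsilon^2$. Assume $E\le2C_0\varepsilon^2$. On each shell,
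$$\|U\|_3\approx X\lesssim\varepsilon(W|\mathcal A|)^{-1/2}\approx h\le1/K.$$
Sobolev embedding and the equation give $|U|+u|\partial U|\lesssim h$.

The source $\mathcal Q_\Gamma$ is a linear combination of components of $\Gamma_1H\,\Gamma_2\nabla U$, with the same restrictions on $\Gamma_1,\Gamma_2$ as in (4.9). Hence
$$\ell^b\|\mathcal Q_\Gamma\|_0\lesssim\|H\|_3\|\nabla U\|_2\lesssim\frac huX.$$

Multiply (6.1) by $u^{2b}w$, integrate over $\Sigma_t$, and sum over $\Gamma$. For large $K$ the boundary term is nonpositive by (2.2). By (2.3),
$$E'+(2K-C)\int_{\Sigma_t}\frac hu\,w\,\mathbf e\le0.$$
So $E\le C_0\varepsilon^2$ for large $K$.

Uniqueness follows as in Lemma 5, using the same energy identity for the difference of two solutions. By Kato's theorem [10], smooth compactly supported data for the modified system give a smooth solution for a time bounded below in terms of their $H^3$ norm. The continuation and approximation arguments of Steps 5 and 6 therefore apply, with $U$ in place of $\Phi$. They give a $C^1$ solution on $D$ with the stated bound. Since $|U|\le C/K$, it solves the original system. ∎

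## References

1. L. Abbrescia, J. Speck, D. Yu, *Two global stability theorems for small-data 3D compressible Euler solutions*, arXiv:2609.08158.
2. S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001).
3. D. Christodoulou, *The boost problem for weakly coupled quasilinear hyperbolic systems of the second order*, J. Math. Pures Appl. 60 (1981).
4. D. Christodoulou, N. O'Murchadha, *The boost problem in general relativity*, Comm. Math. Phys. 80 (1981).
5. L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.
6. T. Hughes, T. Kato, J. Marsden, *Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity*, Arch. Rational Mech. Anal. 63 (1977).
7. F. John, *Formation of singularities in one-dimensional nonlinear wave propagation*, Comm. Pure Appl. Math. 27 (1974).
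8. F. John, *Blow-up for quasi-linear wave equations in three space dimensions*, Comm. Pure Appl. Math. 34 (1981).
9. F. John, S. Klainerman, *Almost global existence to nonlinear wave equations in three space dimensions*, Comm. Pure Appl. Math. 37 (1984).
10. T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975).
11. M. Keel, H. Smith, C. Sogge, *Almost global existence for some semilinear wave equations*, J. Anal. Math. 87 (2002).
12. H. Lindblad, I. Rodnianski, *The global stability of Minkowski space-time in harmonic gauge*, Ann. of Math. 171 (2010).
13. D. Shen, *Exterior stability of Minkowski spacetime with borderline decay*, arXiv:2405.00735.
14. D. Shen, *Global stability of Minkowski spacetime with borderline decay*, arXiv:2611.36865.
15. Q. Wang, *On the exterior stability of nonlinear wave equations*, Ann. PDE 6 (2020); arXiv:1808.02415. Statements and theorem numbers refer to the arXiv version.
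16. Q. Wang, *On global dynamics of 3-D irrotational compressible fluids*, arXiv:2407.13649.
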